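# A short proof of the Crane–Yetter deformation theorem for bitensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crane and Yetter showed that first-order deformations of a bitensor category are classified by the third cohomology of a double complex. Their argument rests on a coherence theorem for bitensor categories. We give a complete proof that needs no such theorem. The rows are Davydov–Yetter complexes, and the columns are their duals. The two differentials commute because the Davydov–Yetter complex is functorial.

## Introduction

The main result of Crane and Yetter [CY, Theorem 3.4] is a categorical analogue of the Gerstenhaber–Schack theorem on bialgebras [GS]:

> Equivalence classes of first-order deformations of a bitensor category correspond bijectively to classes in the third cohomology of its basic complex.

**Previous work.** The original proof is the only one I know. It has three parts:

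1. a coherence theorem for bitensor categories [CY, Theorem 3.1], derived from classical coherence by a three-stage normal form and a case analysis;
2. a diagram chase, not written out, showing that the differentials form a bicomplex;
3. a linearization of the axioms, also largely left to the reader.

Davydov [D] and Yetter [Y1] later defined the deformation complex of a tensor functor. For cochain maps induced by composition of functors, and for deformations of units, see [Y2]. Elgueta [El] used complexes of pseudofunctors to build a double complex for monoidal 2-categories. I use these ideas, and prove the facts about such complexes that are needed.

**What is new.** Formula (4) below expresses each coface in the coproduct direction through elementary operations on Davydov–Yetter complexes. This makes part 1 unnecessary and replaces part 2. It also reduces part 3 to one pentagon, one hexagon and one square.

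The only outside input to the theorem is classical coherence for one tensor product and one tensor functor, which [CY] also uses. No semisimplicity, rigidity or condition on the characteristic is assumed.

As in [CY], the theorem concerns deformations of the associator, coassociator and coherer. Section 4 is a supplement showing that also deforming the unit and counit constraints gives the same classification.

## 1. Definitions

Let $K$ be a field. Let $\mathcal K$ be the 2-category of finite $K$-linear abelian categories, exact functors and natural transformations, with Deligne's product $\boxtimes$. As in [CY], we suppress the constraints of $\boxtimes$. We write $A^n=A^{\boxtimes n}$, and $\mathrm{sh}$ for the shuffle $(A^m)^n\to(A^n)^m$.

We use only that $\mathcal K$ is a symmetric monoidal 2-category whose 2-cells are $K$-linear. The same is true of:

- $\mathcal K^{op}$, in which functors, but not natural transformations, are reversed;
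- $\mathcal K_t$, in which the spaces of natural transformations are tensored with $K[t]/(t^2)$.

To make formulas with components valid in all these settings, an *object* of $A$ will mean any 1-cell $X:T\to A$, with $T$ variable. Morphisms are 2-cells, and components are whiskerings. A 2-cell is recovered from its components by taking each $X$ to be an identity.

A **tensor category** is an $A$ with a product $\mu:A^2\to A$, written $XY=\mu(X\boxtimes Y)$, and a natural isomorphism $\alpha:(XY)Z\to X(YZ)$ such that
$$\alpha_{X,Y,ZW}\,\alpha_{XY,Z,W}=(1\otimes\alpha)\,\alpha_{X,YZ,W}\,(\alpha\otimes1).\tag{P}$$
No unit is assumed. A **tensor functor** is an $F:A\to B$ with a natural isomorphism $J=J^F:F(XY)\to FX\,FY$ such that
$$(1\otimes J)\,J_{X,YZ}\,F(\alpha)=\alpha\,(J\otimes1)\,J_{XY,Z}.\tag{H}$$
A **tensor isomorphism** $\theta:F\to F'$ is a natural isomorphism with $J^{F'}\theta_{XY}=(\theta_X\otimes\theta_Y)J^F$. These notions are closed under the evident compositions and under $\boxtimes$.

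The objects of a tensor category, in the above sense, form an ordinary category with an associative product. So **classical coherence** [M, Ep] applies: for one tensor functor $F$, any two formal composites of instances of $\alpha^{\pm1}$ and $J^{\pm1}$ with the same source and target are equal. We therefore omit brackets and write
$$J_n:F(X_1\cdots X_n)\to FX_1\cdots FX_n$$
for the canonical isomorphism.

A **bitensor category** is a $C$ with functors $\mu:C^2\to C$ and $\Delta:C\to C^2$, an associator $\alpha$, and natural isomorphisms
$$\beta:(\Delta\boxtimes1)\Delta\to(1\boxtimes\Delta)\Delta,\qquad \kappa:\Delta\mu\to(\mu\boxtimes\mu)\,\mathrm{sh}\,(\Delta\boxtimes\Delta),$$
subject to four axioms:

- **(B1)** $(C,\mu,\alpha)$ is a tensor category.
- **(B2)** $(\Delta,\kappa)$ is a tensor functor.
- **(B3)** $(C,\Delta,\beta)$ is a tensor category in $\mathcal K^{op}$.
- **(B4)** $(\mu,\kappa)$ is a tensor functor in $\mathcal K^{op}$.

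The definition is self-dual: passing to $\mathcal K^{op}$ exchanges $(\mu,\alpha)$ with $(\Delta,\beta)$ and fixes $\kappa$. Written out, (B4) is
$$(1\boxtimes\kappa)_{\Delta X,\Delta Y}\circ(1\boxtimes\Delta)(\kappa)\circ\beta_{XY}
=(\beta_X\otimes\beta_Y)\circ(\kappa\boxtimes1)_{\Delta X,\Delta Y}\circ(\Delta\boxtimes1)(\kappa).$$
Thus **(B4) says exactly that $\beta$ is a tensor isomorphism.**

A first-order **deformation** is a bitensor structure $(\alpha',\kappa',\beta')$ on $(C,\mu,\Delta)$ in $\mathcal K_t$ that reduces to $(\alpha,\kappa,\beta)$ modulo $t$.

An **equivalence** from it to $(\alpha'',\kappa'',\beta'')$ is a bitensor structure on the identity functor that is trivial modulo $t$. Explicitly, it consists of automorphisms $\Phi=1+t\varphi$ of $\mu$ and $\Psi=1+t\psi$ of $\Delta$ such that $(1,\Phi)$ is a tensor functor from $\alpha'$ to $\alpha''$, dually $(1,\Psi)$ is one from $\beta'$ to $\beta''$, and
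$$\kappa''\circ\Psi_{XY}\circ\Delta(\Phi)=(\Psi_X\otimes\Psi_Y)\circ(\Phi\boxtimes\Phi)_{\Delta X,\Delta Y}\circ\kappa'.\tag{1}$$

## 2. The complex of a tensor functor

For a tensor functor $F:A\to B$ and $n\ge1$, let $E^n(F)$ be the space of natural endomorphisms of $FX_1\cdots FX_n$. Define cofaces $\partial_i:E^n(F)\to E^{n+1}(F)$ by
$$\partial_0s=1\otimes s,\qquad
\partial_is=J_{(i)}\,s_{X_1,\dots,X_iX_{i+1},\dots,X_{n+1}}\,J_{(i)}^{-1}\quad(1\le i\le n),\qquad
\partial_{n+1}s=s\otimes1.$$
Here $J_{(i)}$ is $J_{X_i,X_{i+1}}$ tensored with identities. Put $\delta=\sum_i(-1)^i\partial_i$. This is the Davydov–Yetter complex.

**Lemma 1.** $\delta^2=0$.

*Proof.* Number the gaps of the word $X_1\cdots X_{n+2}$, including its ends, from $0$ to $n+2$. For $i<j$, both $\partial_j\partial_is$ and $\partial_i\partial_{j-1}s$ are obtained as follows. Cut the word at every gap except $i$ and $j$. Evaluate $s$ on the products of the $n$ blocks between consecutive cuts, put identities on the remaining factors, and conjugate to $FX_1\cdots FX_{n+2}$.

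By naturality of $s$ and classical coherence, the result does not depend on the bracketings or on the order in which the $J$'s are applied. So $\partial_j\partial_i=\partial_i\partial_{j-1}$, and the terms of $\delta^2$ cancel in pairs. ∎

**Lemma 2.** The following operations commute with every $\partial_i$.

- **(a)** For a tensor functor $H$ into $A$, the map $E(F)\to E(FH)$ given by $sH=s_{HX_1,\dots,HX_n}$.
- **(b)** For a tensor functor $H$ out of $B$, the map $E(F)\to E(HF)$ given by $Hs=J^H_n\,H(s)\,(J_n^H)^{-1}$.
- **(c)** For a tensor isomorphism $\theta:F\to F'$, the map $\theta_*:E(F)\to E(F')$ given by conjugation by $\theta\otimes\cdots\otimes\theta$.
- **(d)** The maps $s\mapsto1\boxtimes s$ into $E(1\boxtimes F)$ and $s\mapsto s\boxtimes1$ into $E(F\boxtimes1)$.

*Proof.* In (a) and (c) the claim is immediate for the two outer cofaces. For the inner ones, (a) is naturality of $s$ with respect to $J^H$, and (c) is the definition of a tensor isomorphism.

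In (b), naturality of $J^H$ gives $J^HH(1\otimes s)=(1\otimes H(s))J^H$, and likewise on the right. This handles the outer cofaces. For the inner ones, naturality and classical coherence for $H$ give
$$J^H_{n+1}\,H(J^F_{(i)})=J^{HF}_{(i)}\,J^H_n.$$
So $H(\partial_is)$ and $\partial_i(Hs)$ are conjugates of $H(s_{\dots,X_iX_{i+1},\dots})$ by the same isomorphism.

In (d), cofaces are computed in each $\boxtimes$-factor separately, and they send identities to identities. ∎

For an isomorphism $f$ and an endomorphism $x$ of its target, put $f^x=(1+tx)f$. Every lift of $f$ to $\mathcal K_t$ has this form for a unique $x$, which we call its *perturbation*. Since $t^2=0$,
$$g^yf^x=(gf)^{\,y+gxg^{-1}},\qquad f^x\boxtimes g^y=(f\boxtimes g)^{\,x\boxtimes1+1\boxtimes y}.\tag{2}$$
So an equation between composites of isomorphisms continues to hold exactly when the perturbations on its two sides, conjugated to the common target, have equal sums.

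**Lemma 3.** Let $F:A\to B$ be a tensor functor. Perturb the associator of $A$ by $a\in E^3(1_A)$, that of $B$ by $\tilde a\in E^3(1_B)$, and $J$ by $x\in E^2(F)$. Then:

- **(i)** (P) holds in $A$ if and only if $\delta a=0$;
- **(ii)** (H) holds if and only if $\delta x=\tilde aF-Fa$.

*Proof.* Apply (2), reading the factors of (P) and (H) from left to right. The two conditions are
$$\partial_3a+\partial_1a=\partial_0a+\partial_2a+\partial_4a,\qquad
\partial_0x+\partial_2x+Fa=\tilde aF+\partial_3x+\partial_1x.\qquad∎$$

Taking $F=1$ already shows that deformations of a tensor category $A$ are classified by $H^3(E(1_A))$. This is [CY, Theorem 2.2].

## 3. The theorem

Let $C$ be a bitensor category. Put $\mu_1=\Delta_1=1$ and
$$\mu_n=\mu(1\boxtimes\mu_{n-1}),\qquad \Delta_m=(1\boxtimes\Delta_{m-1})\Delta.$$
By (B2), each $\Delta_m$ is a tensor functor. Dually, each $\mu_n$ is a tensor functor in $\mathcal K^{op}$. For $n,m\ge1$ let
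$$\mathfrak X^{n,m}=\operatorname{End}\big(\mu_n^{\boxtimes m}\circ\mathrm{sh}\circ\Delta_m^{\boxtimes n}\big).$$
The functor in parentheses is $\Delta_mX_1\cdots\Delta_mX_n$, and its definition is self-dual. Hence
$$\mathfrak X^{n,m}=E^n(\Delta_m)=E^m_{op}(\mu_n),\tag{3}$$
where $E_{op}$ is formed in $\mathcal K^{op}$. The first description gives cofaces $\partial_i$ and a differential $\delta$ raising $n$. The second gives cofaces $\partial^*_j$ and a differential $d$ raising $m$.

**Comparison with [CY].** These are the cochains and differentials of the basic bicomplex. Crane and Yetter use transformations between two functors, each isomorphic to the one above by a composite of structure maps. Fix such composites to identify their cochains with ours. Each term of their differentials is a whiskering of the cochain, preceded and followed by any structural isomorphisms with the required sources and targets. Our cofaces are the same whiskerings, with those isomorphisms specified. We neither use nor reprove their result that all other choices agree.

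**Theorem.**

1. We have $\delta^2=d^2=0$ and $d\delta=\delta d$. Hence $\mathfrak X^r=\bigoplus_{n+m=r+1}\mathfrak X^{n,m}$ is a complex, the *basic complex*, with differential $D=\delta+(-1)^nd$ on $\mathfrak X^{n,m}$.
2. The assignment
$$(\alpha^a,\kappa^k,\beta^b)\longmapsto(a,k,-b)\in\mathfrak X^{3,1}\oplus\mathfrak X^{2,2}\oplus\mathfrak X^{1,3}$$
is a bijection from deformations to 3-cocycles.
3. Two deformations are equivalent if and only if their cocycles are cohomologous.

Thus equivalence classes of deformations of $C$ correspond bijectively to $H^3(\mathfrak X)$.

*Proof of 1.* By (3), Lemma 1 and its dual give $\delta^2=d^2=0$.

Put $H_j=1^{\boxtimes(j-1)}\boxtimes\Delta\boxtimes1^{\boxtimes(m-j)}$. We claim that, for $s\in E^n(\Delta_m)$ and in the notation of Lemma 2,
$$\partial_0^*s=\theta_*\big((1\boxtimes s)\Delta\big),\qquad
\partial_j^*s=\theta_*(H_js)\quad(1\le j\le m),\qquad
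\partial_{m+1}^*s=\theta_*\big((s\boxtimes1)\Delta\big).\tag{4}$$
Here $\theta$ is the rebracketing, built from $\beta$, that takes $(1\boxtimes\Delta_m)\Delta$, $H_j\Delta_m$ or $(\Delta_m\boxtimes1)\Delta$ to $\Delta_{m+1}$. It is a tensor isomorphism by (B4).

To check (4), read the definition of the cofaces in $\mathcal K^{op}$. There, the objects of $C^n$ are functors out of $C^n$. Their product is
$$P*Q=(P\boxtimes Q)\,\mathrm{sh}\,\Delta^{\boxtimes n},$$
with associator induced by $\beta^{\boxtimes n}$, and $s$ is an endomorphism of $\mu_n*\cdots*\mu_n$. Rebracketing such a product therefore acts on endomorphisms by $\theta_*$.

Before rebracketing, the outer cofaces are $1*s=(1\boxtimes s)\Delta$ and $s*1=(s\boxtimes1)\Delta$. The $j$-th inner coface is $H_j(s)$, conjugated in the $j$-th factor by the structure map $\Delta\mu_n\to\mu_n*\mu_n$ of $\mu_n$. This map equals $J_n^\Delta$, since both are given by the recursion $J_1=1$, $J_n=(1\otimes J_{n-1})\kappa$. So the conjugate is $H_js$, and (4) holds.

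By (4) and Lemma 2, every $\partial_j^*$ commutes with every $\partial_i$. Hence $d\delta=\delta d$.

*Proof of 2.* For $m=1$, formula (4) gives
$$ds=(1\boxtimes s+s\boxtimes1)\Delta-\Delta s.\tag{5}$$
Consider any triple $(\alpha^a,\kappa^k,\beta^b)$. By Lemma 3(i), axiom (B1) is $\delta a=0$. By (2), the associator of $C^2$ is perturbed by $1\boxtimes a+a\boxtimes1$. So by Lemma 3(ii) and (5), axiom (B2) is $\delta k=da$. Dually, (B3) is $db=0$ and (B4) is $dk=\delta b$. Together, these four equations say that
$$D(a,k,-b)=(\delta a,\ \delta k-da,\ dk-\delta b,\ db)$$
vanishes.

*Proof of 3.* Let $z'=(a',k',-b')$ and $z''=(a'',k'',-b'')$ be the cocycles of two deformations. Let $(\varphi,\psi)\in\mathfrak X^{2,1}\oplus\mathfrak X^{1,2}$. By Lemma 3(ii) with $F=1$, and its dual, the first two conditions on an equivalence are
$$a''-a'=\delta\varphi,\qquad b''-b'=d\psi.$$
By (2), condition (1) is
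$$k''+\partial_1\psi+\Delta\varphi=\partial_0\psi+\partial_2\psi+(1\boxtimes\varphi+\varphi\boxtimes1)\Delta+k'.$$
By (5), this reads $k''-k'=d\varphi+\delta\psi$. Thus $(1+t\varphi,1+t\psi)$ is an equivalence exactly when
$$z''-z'=(\delta\varphi,\ d\varphi+\delta\psi,\ -d\psi)=D(\varphi,\psi).\qquad∎$$

## 4. Supplement: units and counits

A bitensor category is **biunital** if it has a unit $(I,\lambda,\rho)$ and a counit $(e,l,r)$ such that $\Delta$ and $e:C\to\mathrm{Vect}$ are unital tensor functors and $\beta,l,r$ are unital tensor isomorphisms. Here
$$l:L=(e\boxtimes1)\Delta\to1,\qquad r:R=(1\boxtimes e)\Delta\to1.$$
In a *biunital deformation*, all the structural isomorphisms may vary. A *biunital equivalence* also includes automorphisms of $I$ and $e$, trivial modulo $t$, and carries all the structure of one deformation to the other.

**Proposition.** Forgetting units and counits is a bijection from classes of biunital deformations to classes of deformations. So the former are also classified by $H^3(\mathfrak X)$.

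We use two elementary facts about units, going back to Saavedra; see [K] or [EGNO, §§2.2, 2.4].

- **(U1)** Every unit satisfies $\lambda_I=\rho_I$. Conversely, let $\iota:II\to I$ be an isomorphism, and suppose multiplication by $I$ on either side is fully faithful. Then there is a unique unit structure with $\lambda_I=\rho_I=\iota$. It is determined by $1_I\otimes\lambda_X=\iota\otimes1_X$ and $\rho_X\otimes1_I=1_X\otimes\iota$.
- **(U2)** A tensor functor with $FI\cong I$ has a unique unit comparison $FI\to I$ compatible with $J$. Consequently, tensor isomorphisms between such functors are unital, and any two units are uniquely isomorphic as units.

The equations in (U1) are stable under precomposition. So with the convention on objects from §1, both facts hold in any monoidal 2-category.

*Proof.* Let $\mathcal T$ be the monoidal 2-category of tensor categories, tensor functors and tensor isomorphisms in $\mathcal K_t$. A deformation, with its coproduct, is a tensor category in $\mathcal T^{op}$. By (U2), making it biunital amounts to lifting the unit to $\mathcal K_t$ and lifting the counit to a unit in $\mathcal T^{op}$. The unit comparisons for $\Delta$ and $e$ then exist uniquely, and their compatibilities are automatic.

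Any two such lifts are uniquely isomorphic. By uniqueness, the isomorphisms are trivial modulo $t$ and respect the unit comparisons. Since biunital structure can be transported along an equivalence $(\Phi,\Psi)$, this proves injectivity.

For surjectivity, take a deformation $(\alpha^a,\kappa^k,\beta^b)$. The unit lifts by (U1), with $\iota$ unchanged. For the counit, put
$$c=e(l)=e(r):(e\boxtimes e)\Delta\to e.$$
It suffices to perturb $J^e$ so that $e$ remains a tensor functor and $c$ remains a tensor isomorphism. Indeed, $L$ and $R$ are then tensor equivalences, so (U1) applies to $(e,c)$ in $\mathcal T^{op}$.

By Lemma 2, $p(s)=c_*((e\boxtimes e)s)$ is a cochain map $E(\Delta)\to E(e)$. For $y\in E^n(e)$, naturality of $y$ gives
$$c_*(yL)=y=c_*(yR).$$
Also $p(\Delta a)=ea$, because $c$ is a tensor isomorphism. So (5) gives
$$p(da)=c_*\big((ea)L+(ea)R\big)-p(\Delta a)=ea.$$

Now perturb $J^e$ by $x=-p(k)$. Then $\delta x=-p(\delta k)=-p(da)=-ea$, so $e$ remains a tensor functor by Lemma 3(ii). The tensor structure of $(e\boxtimes e)\Delta$ is perturbed by $xL+xR+(e\boxtimes e)k$. The map $c_*$ sends this to $2x+p(k)=x$, so $c$ remains a tensor isomorphism. ∎

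## References

- [CY] L. Crane and D. N. Yetter, *Deformations of (bi)tensor categories*, Cahiers Topologie Géom. Différentielle Catég. **39** (1998), 163–180. Theorem numbers refer to arXiv:q-alg/9612011.
- [D] A. Davydov, *Twisting of monoidal structures*, arXiv:q-alg/9703001.
- [EGNO] P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, *Tensor Categories*, AMS, 2015.
- [El] J. Elgueta, *Cohomology and deformation theory of monoidal 2-categories I*, arXiv:math/0204099.
- [Ep] D. B. A. Epstein, *Functors between tensored categories*, Invent. Math. **1** (1966), 221–228.
- [GS] M. Gerstenhaber and S. D. Schack, *Algebras, bialgebras, quantum groups, and algebraic deformations*, Contemp. Math. **134** (1992), 51–92.
- [K] J. Kock, *Elementary remarks on units in monoidal categories*, Math. Proc. Cambridge Philos. Soc. **144** (2008), 53–76; arXiv:math/0507349.
- [M] S. Mac Lane, *Natural associativity and commutativity*, Rice Univ. Studies **49** (1963), 28–46.
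- [Y1] D. N. Yetter, *Braided deformations of monoidal categories and Vassiliev invariants*, Contemp. Math. **230** (1998), 117–134; arXiv:q-alg/9710010.
- [Y2] D. N. Yetter, *Functorial Knot Theory*, World Scientific, 2001.
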